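\documentclass[11pt]{amsart}

\usepackage{amssymb,amsmath,amsthm,enumerate}


\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\XX}{{\mathcal X}}
\newcommand{\EE}{{\mathcal E}}
\newcommand{\FF}{{\mathcal F}}
\newcommand{\GG}{{\mathcal G}}
\newcommand{\TT}{{\mathcal T}}
\newcommand{\WW}{{\mathcal W}}
\newcommand{\JJ}{{\mathcal J}}
\newcommand{\fa}{{\mathfrak a}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\e}{{\varepsilon}}
\newcommand{\set}[1]{\left\{#1\right\}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator*{\essinf}{ess\,inf}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{coro}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\allowdisplaybreaks
\numberwithin{equation}{section}

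\begin{document}

\title[Spectra of Periodic Acoustic Media]{The Bethe--Sommerfeld Property for Almost Every Periodic Acoustic Medium in a Sobolev Class}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the acoustic operator $-n^{-1}\Delta$ on $\R^d$, $d\ge3$, has only finitely many spectral gaps for almost every positive periodic coefficient $n$ in $C\cap W^{1,p}$, $1<p<d-1$. Here ``almost every'' is meant in the sense of prevalence. The lattice and the contrast are arbitrary, and nothing is assumed about the rays of the medium. This is a Bethe--Sommerfeld theorem for operators whose principal part varies. The proof uses band gap crystals of low contrast to insulate thin waveguides, and shows that two such waveguides almost surely force the bands of the whole medium to overlap.
\end{abstract}

\maketitle

\section{Introduction}

Much of the spectral theory of periodic media was developed for the Schr\"odinger operator
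\begin{equation}\label{eq:schr}
-\Delta+V \quad\text{in } L^2(\R^d),
\end{equation}
whose spectrum is a union of closed intervals, called \emph{bands}. For $d=1$, consecutive bands are typically separated by a gap. The Bethe--Sommerfeld conjecture asserts that for $d\ge2$ the high bands overlap, so that only finitely many gaps occur. After work of many authors \cite{DT,HM,Karp,Skr,Vel}, it was proved for smooth potentials and all lattices by Parnovski \cite{Par}. Parnovski and Sobolev \cite{PS} extended it to smooth perturbations of any order less than two. On $\Z^d$, small coupling takes the place of high energy, and the corresponding theorem is due to Embree and Fillman \cite{EF} for $d=2$ and to Han and Jitomirskaya \cite{HJ} in general. There is also a quasi-periodic version \cite{KPS}. See \cite{Ku16} for a survey.

In all of these results the medium is a weak perturbation of a homogeneous one, and the overlap is inherited from plane waves. For sound and light, the medium enters the principal symbol, and its effect does not fade at high frequency. Kuchment formulated the conjecture for photonic crystals in \cite[Conjecture~7.8]{Ku01}; see also \cite[Remark~6.6]{Ku16}. Even for scalar waves, little is known when the principal part varies.

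This paper concerns the scalar operators
\begin{equation}\label{eq:H}
H_n=\frac1n\big(-\dv a\nabla+V\big)\quad\text{in } L^2(\R^d,n\,dx),
\end{equation}
with coefficients that are periodic with respect to a common lattice. We fix a smooth, real symmetric, positive definite matrix $a$ and a bounded real function $V$, and we vary the positive function $n$. The main example is $a=I$, $V=0$, where $n$ is the square of the refractive index. After a linear change of variables the lattice is $\Z^d$, and we put $\T^d=\R^d/\Z^d$.

Following \cite{Chr,HSY}, a Borel subset $S$ of a separable Banach space is \emph{shy} (or \emph{Haar null}) if some compactly supported Borel probability measure vanishes on every translate of $S$. A property holds for \emph{almost every} element if it fails only on a shy set. Shy sets are stable under countable unions and have empty interior. In finite dimensions, they are the Borel sets of Lebesgue measure zero. We write $B_1,B_2,\ldots$ for the bands of $H_n$.

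\begin{theorem}\label{t:main}
Let $d\ge3$, $m\in\Z_+$ and $p>1$ satisfy $mp<d-1$, and let $\XX$ be the real Banach space $C(\T^d)\cap W^{m,p}(\T^d)$. For almost every $n\in\XX$ with $n>0$, the following hold:
\begin{enumerate}
\item[{\rm(1)}] $\sigma(H_n)$ contains a half-line, and so it has only finitely many gaps.
\item[{\rm(2)}] With a constant $\nu$ that depends only on $d$,
\begin{equation}\label{eq:overlap}
\max B_\ell-\min B_{\ell+1}\ge(\max B_\ell)^{-\nu}\quad\text{for all large }\ell.
\end{equation}
\end{enumerate}
\end{theorem}

For instance, in $\R^3$ the theorem applies to continuous media in $W^{1,p}$ with $1<p<2$. The ratio $\max n/\min n$ is unrestricted, and no symmetry or property of the ray dynamics is required.

The earlier positive result for $-n^{-1}\Delta$ is due to Vorobets \cite{Vor}, who treats planar coefficients $n_1(x_1)+n_2(x_2)$ by separation of variables. In the other direction, Ammari, Gao and Qiu \cite{AGQ} recently showed that planar divergence-form operators with bounded measurable coefficients can have infinitely many gaps, and that this is Baire generic in the $L^1$ metric. They ask whether more regular coefficients restore the Bethe--Sommerfeld property. Theorem~\ref{t:main} gives an almost sure answer to the analogous question for \eqref{eq:H}. It does not decide the matter for any prescribed coefficient. In particular, the smooth functions form a shy subset of $\XX$. The planar case and the full Maxwell system are not treated here.

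The proof makes no use of plane waves. We add to the medium a small random perturbation that contains, at each frequency scale, many thin waveguides. Each one is insulated from its surroundings by a crystal with a spectral gap, so gaps on a small scale are used to close gaps on the large scale. Crystals with a gap and arbitrarily low contrast come from the work of Damanik, Fillman and Gorodetski \cite{DFG}. Guiding by a line defect is a familiar idea \cite{AS,KO}, and a logarithmically thick layer of a rescaled crystal serves as an insulator in \cite{AGQ}, where the purpose is to open gaps. The remaining difficulty is that the surrounding medium may resonate with a guided mode and turn a band crossing into an avoided crossing. We exclude this by counting eigenvalues on both sides of a degenerate quasimomentum, in the spirit of \cite{EF}, and applying an estimate of Minami type \cite{Min}.

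One consequence is that having infinitely many gaps is never stable under uniformly small changes of a continuous medium.

\begin{coro}\label{c:dense}
Let $d\ge3$. Every positive continuous periodic function is a uniform limit of positive continuous periodic functions $n$ for which $\sigma(H_n)$ contains a half-line.
\end{coro}

\begin{proof}
The complement of a shy set is dense in $\XX$, and $\XX$ is dense in $C(\T^d)$.
\end{proof}

Section~\ref{sec:tools} develops the facts about waveguides and periodic operators that we need. Theorem~\ref{t:main} is proved in Section~\ref{sec:proof}.

\section{Waveguides and Periodic Operators: The Main Tools}\label{sec:tools}

We first construct a model waveguide and show that it still conducts after a perturbation of bounded variation. We then turn to operators that are periodic in all directions.

\subsection{A Waveguide with a Single Mode}

Write points of $\R^d$ as $X=(X_1,X')$, with $X'\in\R^{d-1}$.

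\begin{prop}\label{p:model}
For every $\e>0$, there are $E>0$ and a smooth real function $W$ on $\R^d$, with bounded derivatives of all orders and $\|W\|_\infty\le\e E$, such that
\[
A_0:=-\Delta-E-W=h+h'.
\]
Here $h$ is a Hill operator of period one in $X_1$, $h'$ is a Schr\"odinger operator in $X'$, and:
\begin{enumerate}
\item[{\rm(a)}] the Floquet multipliers of $h$ at energy $0$ are $e^{\pm i\kappa}$ with $0<\kappa<\pi$;
\item[{\rm(b)}] $0$ is a simple isolated eigenvalue of $h'$;
\item[{\rm(c)}] if $\Pi$ is the projection onto $\ker h'$ in the variable $X'$, then $A_0$ is boundedly invertible on the range of $1-\Pi$.
\end{enumerate}
\end{prop}

\begin{proof}
By \cite[Theorem~1.1]{DFG}, the operator $-\Delta+\sum_i w(X_i)$ has spectrum of measure zero for a uniformly dense set of limit-periodic functions $w:\R\to\R$. Take such a $w$ with $\|w\|_\infty<\e/(2d)$, and take $E_0\ge1$ outside the spectrum. Both properties persist when $w$ is replaced by a sufficiently close smooth periodic function $w_1$. Let $h_1=-d^2/dx^2+w_1$, and let $\Sigma$ be the sum of $d$ copies of $\sigma(h_1)$, so that $E_0\notin\Sigma$. Write the least point of $\Sigma$ above $E_0$ as
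\[
E_+=b_1+\cdots+b_d,\qquad b_i\in\sigma(h_1).
\]
For $0<\gamma<(E_+-E_0)/d$ we have $b_i-\gamma\notin\sigma(h_1)$. Thus each $b_i$ is the left endpoint of a band.

For $2\le i\le d$, let $y_i$ be a real Floquet solution of $h_1y=(b_i-\gamma)y$ that decays at $-\infty$, and put
\[
w_i=w_1-2\frac{d^2}{dx^2}\log\Big(1+\int_{-\infty}^xy_i^2\Big),\qquad h_i=-\frac{d^2}{dx^2}+w_i.
\]
The double commutation theorem \cite{GT} states that $\sigma(h_i)=\sigma(h_1)\cup\set{b_i-\gamma}$, the new point being a simple eigenvalue. The function $y_i^2$ is $e^{2\xi x}$ times a periodic function, and $\xi\downarrow0$ as $\gamma\downarrow0$. Normalize the periodic factor to have mean one. Its derivatives are then bounded uniformly in $\gamma$, while $\int_{-\infty}^xy_i^2\ge c\,\xi^{-1}e^{2\xi x}$. Hence $w_i-w_1$ and each of its derivatives are $O(\xi)$. Fix $\gamma$ so small that $\|w_i\|_\infty\le\e/d$ and that $b_1+\gamma/2$ is interior to the band that starts at $b_1$.

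Set $E=E_+-(d-\frac32)\gamma$, $W=-\sum_iw_i(X_i)$, and
\[
h=h_1-b_1-\tfrac12\gamma,\qquad h'=\sum_{i\ge2}(h_i-b_i+\gamma).
\]
Suppose that $s_i\in\sigma(h_i)$, that $|s_1+\cdots+s_d-E|<\gamma/2$, and that exactly $J$ of the $s_i$ are new eigenvalues. Raising each of these by $\gamma$ produces a point of $\Sigma$ above $E_0$, which must be at least $E_+$. This forces $J=d-1$, and (b) and (c) follow. A dilation makes the period equal to one and does not change $\|W\|_\infty/E$.
\end{proof}

Fix such a model. Let $\varphi$ be the product of a Floquet solution of $h$ at energy $0$ and a real null vector of $h'$, so that $A_0\varphi=0$ and $\varphi(X+e_1)=e^{i\kappa}\varphi(X)$. Let $\EE$ be the span of $\varphi$ and $\bar\varphi$, with the norm $|z\varphi+z'\bar\varphi|=|z|+|z'|$.

We now perturb $A_0$. Let $L\in\Z_+$ and $D\psi=(\nabla\psi,\psi)$. Let $v$ be a bounded real function and $U$ a bounded real symmetric matrix function, both $L$-periodic in $X_1$. Denote by $A$ the self-adjoint operator whose bilinear form is
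\begin{equation}\label{eq:form}
\fa[\psi,\phi]=\int\Big(\nabla\psi\cdot\nabla\phi-(E+W+v)\psi\phi+UD\psi\cdot D\phi\Big)\,dX.
\end{equation}
Let $A(t)$ be its realization on $[0,L]\times\R^{d-1}$ with the condition $\psi(X+Le_1)=e^{it}\psi(X)$. We call $(U,v)$ \emph{$\eta$-small} if
\[
\|U\|_\infty\le\eta\qquad\text{and}\qquad\|v\|_{L^d(Q)}\le\eta\ \text{ for every unit cube }Q.
\]
In that case, Sobolev's inequality gives $\|A-A_0\|_{H^1\to H^{-1}}\le C\eta$. We call $(U,v)$ \emph{$K$-slow} if
\[
|U(X)|\le\frac KL(1+|X'|)\qquad\text{and}\qquad\int_{[0,L]\times\R^{d-1}}\frac{|v(X+e_1)-v(X)|}{(1+|X'|)^{d}}\,dX\le K.
\]
In this subsection, constants depend only on $A_0$ unless a dependence on $K$ is indicated. The next lemma is an estimate of Combes--Thomas type \cite{CT}.

\begin{lemma}\label{l:decay}
There are $\eta_0,\alpha,R_0,C>0$ with the following property. Suppose $(U,v)$ is $\eta_0$-small, $|\tau|\le2\eta_0$, and $g$ is real with $|\nabla g|\le4\alpha$. If $e^g\psi\in H^1$ and $\psi$ vanishes for $|X'|\le R_0$, then
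\[
\|e^g\psi\|_{H^1}\le C\|e^g(A-\tau)\psi\|_{H^{-1}}.
\]
The same holds for $A(t)$ when $g$ depends only on $X'$.
\end{lemma}

\begin{proof}
If $R_0$ is large, such functions satisfy $\|\Pi\psi\|\le\frac12\|\psi\|$. By Proposition~\ref{p:model}(c), $\|\psi\|\le2\|(1-\Pi)\psi\|\le C\|A_0\psi\|_{H^{-1}}$, and hence $\|\psi\|_{H^1}\le C\|A_0\psi\|_{H^{-1}}$. Apply this to $e^g\psi$, and note that $e^g(A-\tau)e^{-g}-A_0$ has norm at most $C(\eta_0+\alpha)$ from $H^1$ to $H^{-1}$. The bound in Proposition~\ref{p:model}(c) passes to the Floquet fibers, so the argument also covers $A(t)$.
\end{proof}

The following proposition says that a positive proportion of energies is transmitted, uniformly in $L$. Its second step adapts Weidmann's argument for potentials of bounded variation \cite{Wei}. It is important that $\eta$ does not depend on $K$.

\begin{prop}\label{p:guide}
After decreasing $\eta_0$, so that in particular $\eta_0\le\e E$, there is $\eta\in(0,\eta_0)$ with the following property. For every $K$ there are $c_K,L_K>0$ such that, if $L\ge L_K$ and $(U,v)$ is $\eta$-small and $K$-slow, then
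\[
\Sigma(A):=[-\eta_0,\eta_0]\cap\bigcup_{\pi/3\le t\le2\pi/3}\sigma(A(t))
\]
has measure at least $c_K$. Each $\tau\in\Sigma(A)$ belongs to $\sigma(A(t))$ for exactly one $t\in[\pi/3,2\pi/3]$, and for this $t$:
\begin{enumerate}
\item[{\rm(a)}] $\tau$ is a simple eigenvalue, and no other point of $\sigma(A(t))$ is within $c_K/L$ of it;
\item[{\rm(b)}] if $|y|\le c_K/L$, then $\tau+y$ is an eigenvalue of $A(t_y)$ for some $t_y$ with $|t_y-t|\le L|y|/c_K$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $|\tau|\le2\eta_0$. For $l\in\Z$, let $\|\cdot\|_l$ be the $H^1$ norm on $[l,l+1]\times\R^{d-1}$. By a \emph{solution} we mean a weak solution of $A\psi=\tau\psi$ on $\R^d$ with $\sup_l\|\psi\|_l<\infty$. Put
\[
S(l)=S_\psi(l)=\sup_{l'}e^{-\alpha|l-l'|}\|\psi\|_{l'},
\]
so that $S(l')\le e^{\alpha|l-l'|}S(l)$. On $\EE$, the norms $\|\cdot\|_l$ are uniformly equivalent to $|\cdot|$.

\medskip\noindent\textbf{Step 1: Solutions are locally close to $\EE$.}
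The distribution $F=A_0\psi=(A_0-A+\tau)\psi$ satisfies
\[
\|e^{-2\alpha|X_1-l|}F\|_{H^{-1}}\le C\eta_0S(l).
\]
We may assume that $\alpha$ is so small that conjugation by this weight preserves the invertibility in Proposition~\ref{p:model}(c). Then $(1-\Pi)\psi$ has $H^1$ norm at most $C\eta_0S(l)$ on $|X_1-l|\le3$. The function $\Pi\psi$ solves the ordinary differential equation $h\Pi\psi=\Pi F$, so on the same region it is within $C\eta_0S(l)$ of an element of $\EE$. Let $u_l=u_l(\psi)\in\EE$ be the best approximation to $\psi$ in $L^2([l,l+1]\times\R^{d-1})$. The map $u_l$ is linear and commutes with complex conjugation, and we have shown that
\begin{equation}\label{eq:close}
\|\psi-u_l\|_{l'}\le C\eta_0S(l)\quad\text{for }|l'-l|\le1.
\end{equation}
In particular, $|u_{l+1}-u_l|\le C\eta_0S(l)$. Summing these differences gives
\[
\|\psi\|_{l'}\le C|u_l|+C\eta_0e^{\alpha|l-l'|}S(l)\quad\text{for all }l'.
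\]
For small $\eta_0$, it follows that
\begin{equation}\label{eq:equiv}
C^{-1}|u_l|\le S(l)\le C|u_l|.
\end{equation}
Thus $u_0$ is injective, and the space of solutions has dimension at most two.

Next, cut $\psi$ off to $|X'|\ge R_0$ and apply Lemma~\ref{l:decay} with $g=2\alpha(\min(|X'|,N)-|X_1-l|)$. Letting $N\to\infty$, and then using the De Giorgi--Moser local bound, we obtain
\begin{equation}\label{eq:transverse}
\int_{|X_1-l|\le5}e^{4\alpha|X'|}|D\psi|^2\le CS(l)^2,\qquad\sup_{|X_1-l|\le4}e^{2\alpha|X'|}|\psi|\le CS(l).
\end{equation}

\medskip\noindent\textbf{Step 2: Real solutions keep their size over one period.}
Fix a smooth function $\chi(X_1)$ that equals $0$ for $X_1\le0$ and $1$ for $X_1\ge1$. Put $\chi_l=\chi(\cdot-l)$ and
\[
\WW_l(\psi,\phi)=\int\chi_l'\,(\phi\,\partial_1\psi-\psi\,\partial_1\phi).
\]
On $\EE$ this is a Wronskian $\WW$ that does not depend on $l$, and $\WW(\varphi,\bar\varphi)\ne0$. Use a superscript $+$ for translation by $e_1$. For a real element $u=z\varphi+\bar z\bar\varphi$,
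\[
|\WW(u,u^+)|=2|z|^2\sin\kappa\,|\WW(\varphi,\bar\varphi)|.
\]
Let $\psi$ be a real solution and put $\Theta_l=\WW_l(\psi,\psi^+)$. If $\eta_0$ is small, \eqref{eq:close} and \eqref{eq:equiv} show that $|\Theta_l|$ is comparable to $S(l)^2$.

Let $\zeta=\chi_l-\chi_{l+1}$. Test the equation for $\psi$ against $\zeta\psi^+$, test the translated equation for $\psi^+$ against $\zeta\psi$, and subtract. Since $W^+=W$, the result is
\[
\Theta_l-\Theta_{l+1}=\int\Big((v-v^+)\zeta\psi\psi^+-UD\psi\cdot D(\zeta\psi^+)+U^+D\psi^+\cdot D(\zeta\psi)\Big).
\]
By \eqref{eq:transverse} and slowness, the right side is at most $k_lS(l)^2$ in absolute value, where $\sum_{0\le l<L}k_l\le CK$. Both $|\Theta_l|$ and $|\Theta_{l+1}|$ are comparable to $S(l)^2$, so each is at most $1+Ck_l$ times the other. Therefore
\begin{equation}\label{eq:gronwall}
C_K^{-1}S(0)\le S(l)\le C_KS(0)\quad\text{for }0\le l\le L.
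\end{equation}

\medskip\noindent\textbf{Step 3: The bands have slope of order $1/L$.}
Lemma~\ref{l:decay} with $g=0$, Rellich's theorem and Weyl's criterion show that $A(t)$ has discrete spectrum in $[-2\eta_0,2\eta_0]$. Let $t\in[\pi/4,3\pi/4]$, and let $\psi$ be an eigenfunction with eigenvalue $\tau$ in this interval. Then $\psi$ and $\bar\psi$ are independent, so they span all solutions. Hence $\tau$ is simple, and it is not an eigenvalue of $A(t')$ for any other $t'\in(0,\pi)$.

Write $u=u_0(\psi)=z\varphi+z'\bar\varphi$. The real solutions $\psi_s=\operatorname{Re}(e^{is}\psi)$ satisfy $\psi_s(\cdot+Le_1)=\psi_{s+t}$. By \eqref{eq:equiv} and \eqref{eq:gronwall}, $|u_0(\psi_{s+t})|\le C_K|u_0(\psi_s)|$. Since $\sin t\ge2^{-1/2}$, the function $\psi$ is a combination of $\psi_s$ and $\psi_{s+t}$ with bounded coefficients. Thus
\[
|u|\le C_K\min_s|u_0(\psi_s)|=C_K\big||z|-|z'|\big|,
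\]
and consequently
\[
|\WW(u,\bar u)|=\big||z|^2-|z'|^2\big|\,|\WW(\varphi,\bar\varphi)|\ge C_K^{-1}|u|^2.
\]

The exact flux is $\JJ(\psi,\phi)=\fa[\psi,\chi\phi]-\fa[\chi\psi,\phi]$, where the integrands are subtracted before integrating. It differs from $\WW_0(\psi,\phi)$ by at most $C\eta_0\|\psi\|_0\|\phi\|_0$. Both $\JJ$ and $\WW(u_0(\cdot),u_0(\cdot))$ are alternating forms on the two-dimensional space of solutions, so they are proportional. Evaluating them on the preimages of $\varphi$ and $\bar\varphi$ shows that their ratio is $1+O(\eta_0)$. Hence $|\JJ(\psi,\bar\psi)|\ge C_K^{-1}|u|^2$. Also, \eqref{eq:gronwall}, applied to the real and imaginary parts of $\psi$, gives $\|\psi\|^2\le C_KL|u|^2$ on one period.

Multiplication by $e^{is\chi}$ on $[0,L]\times\R^{d-1}$ changes the boundary phase from $t$ to $t+s$. The Feynman--Hellmann formula therefore gives $|\tau'(t)|=|\JJ(\psi,\bar\psi)|/\|\psi\|^2$. Using $e^{isX_1/L}$ instead gives an upper bound. Together,
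\begin{equation}\label{eq:slope}
\frac1{C_KL}\le|\tau'(t)|\le\frac CL.
\end{equation}

\medskip\noindent\textbf{Step 4: Conclusion.}
Let $L$ be large and $t\in[\pi/3,2\pi/3]$. By \eqref{eq:slope}, each eigenvalue of $A(t)$ in $[-\frac32\eta_0,\frac32\eta_0]$ continues to a monotone branch on $[\pi/4,3\pi/4]$. This proves (b). If another eigenvalue were within $c_K/L$ of $\tau$, its branch would take the value $\tau$ at some $t'\ne t$, contrary to Step~3. This proves (a).

By Proposition~\ref{p:model}(a), $A_0(\pi/2)$ has at least $c\eta L$ eigenvalues in $[-\eta,\eta]$ when $L$ is large. On the span of their eigenfunctions, $\|A(\pi/2)\psi\|_{H^{-1}}\le C\eta\|\psi\|$. By the spectral theorem, $A(\pi/2)$ has at least $c\eta L$ eigenvalues in $[-C'\eta,C'\eta]$, where $C'\ge1$. Take $\eta=\eta_0/(2C')$. As $t$ ranges over $[\pi/3,2\pi/3]$, the corresponding branches sweep out disjoint subintervals of $\Sigma(A)$, each of length at least $1/(C_KL)$.
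\end{proof}

\subsection{Periodic Operators in Dimension $d$}

Call $\psi$ \emph{$k$-quasiperiodic} if $\psi(x+e_l)=e^{ik_l}\psi(x)$ for $1\le l\le d$. If $n$ and $1/n$ are bounded and positive, then $H_n$ has eigenvalues $\lambda_1(k)\le\lambda_2(k)\le\cdots$ on such functions. By Floquet theory \cite{Ku16},
\[
\sigma(H_n)=\bigcup_{\ell\ge1}B_\ell,\qquad B_\ell=\set{\lambda_\ell(k):k\in\R^d}.
\]
The endpoints of each band depend continuously on $n$ in the uniform norm.

We need a random perturbation that makes close pairs of eigenvalues unlikely. Fix a nonzero smooth function $0\le\beta\le1$ supported in the unit ball. Given a large integer $\rho$ and $0<r\le\rho^{-d-4}$, define
\begin{equation}\label{eq:bumps}
\GG=(\rho^{-d-3}\Z/\Z)^d\subset\T^d,\qquad\beta_x=\rho^{-3}\beta\Big(\frac{\cdot-x}r\Big)\quad(x\in\GG).
\end{equation}
At energies of order $\rho^2$, these bumps act almost like rank one perturbations. We may therefore use interlacing, as in the proof of Minami's estimate in \cite{CGK}. The passage from level spacing to a fixed energy by means of a global shift is also used in \cite{DE}.

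\begin{lemma}\label{l:minami}
There is $C_1=C_1(d)$ with the following property. Let $M\ge1$, and let $\rho$ be large in terms of $M$ and $a$. Let $f$ be real and periodic with $|f|\le M$, and let $\lambda\in[\rho^2,4\rho^2]$, $k\in\R^d$ and $0<\gamma\le1$. Let $\omega_x\in[0,1]$, $x\in\GG$, and $\theta\in[0,\rho^{-3}]$ be independent and uniformly distributed. Then the probability that
\[
-\dv a\nabla-\lambda\Big(f+\theta+\sum_{x\in\GG}\omega_x\beta_x\Big),
\]
acting on $k$-quasiperiodic functions, has at least two eigenvalues in $[-\gamma,\gamma]$ is at most $\rho^{C_1}\gamma\,(\gamma r^{-d}+r^2)$.
\end{lemma}

\begin{proof}
Let $s_1(\omega)\le s_2(\omega)\le\cdots$ be the eigenvalues for $\theta=0$. Only indices $\ell\le C\rho^d$ can have $s_\ell\le2$. Elliptic estimates on balls of radius $1/\rho$ show that the corresponding normalized eigenfunctions have gradient at most $C\rho^{1+d/2}$. Hence every $\psi$ in their span satisfies
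\begin{equation}\label{eq:lip}
\|\nabla\psi\|_\infty\le\rho^{d+2}\|\psi\|.
\end{equation}
Let $\mathcal D_\ell$ be the set of $\omega$ with $s_{\ell+1}\le2$ and $s_{\ell+1}-s_\ell\le2\gamma$. The event in the lemma requires that $\omega\in\mathcal D_\ell$ and $|s_\ell(\omega)-\lambda\theta|\le\gamma$ for some $\ell$. Given $\omega$, the second condition has probability at most $2\rho\gamma$. So it suffices to bound $\PP(\mathcal D_\ell)$ by a power of $\rho$ times $\gamma r^{-d}+r^2$.

Put $b=\int\beta_x=c\rho^{-3}r^d$, and let $\omega^x$ be $\omega$ with the coordinate $\omega_x$ replaced by $0$. Let $\omega\in\mathcal D_\ell$. In the span of the first $\ell+1$ eigenfunctions, the functions that vanish at $x$ form a space of dimension at least $\ell$. On that space, \eqref{eq:lip} gives $\int\beta_x|\psi|^2\le br^2\rho^{2d+4}\|\psi\|^2$. By the min-max principle,
\begin{equation}\label{eq:interlace}
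0\le s_\ell(\omega^x)-s_\ell(\omega)\le2\gamma+\lambda br^2\rho^{2d+4}\quad\text{for every }x\in\GG.
\end{equation}

On the other hand, a normalized eigenfunction for $s_\ell(\omega)$ has $\max|\psi|\ge1$. By \eqref{eq:lip}, $|\psi|\ge\frac12$ on the support of some $\beta_x$. First order perturbation theory in the direction $(1,\ldots,1)$ shows that $-\sum_x\partial s_\ell/\partial\omega_x\ge\lambda b/4$ wherever the Lipschitz function $s_\ell$ is differentiable in $\mathcal D_\ell$. Thus, for almost every $\omega\in\mathcal D_\ell$, there is an $x$ with
\begin{equation}\label{eq:speed}
-\partial s_\ell/\partial\omega_x\ge\lambda b/(4|\GG|).
\end{equation}
Fix $x$ and all coordinates other than $\omega_x$. Then $s_\ell(\omega^x)$ is fixed and $s_\ell$ is monotone in $\omega_x$. The set of $\omega_x$ that satisfy both \eqref{eq:interlace} and \eqref{eq:speed} therefore has measure at most
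\[
4|\GG|\Big(\frac{2\gamma}{\lambda b}+r^2\rho^{2d+4}\Big).
\]
Summing over $x$ completes the proof.
\end{proof}

\section{Proof of Theorem}\label{sec:proof}

\subsection{Proof Strategy}

To show that a set of media is shy, we must find one random perturbation that avoids this set almost surely, whatever medium it is added to. Our goal is therefore the following statement.

\begin{theorem}\label{t:random}
Let $d,m,p$ be as in Theorem~\ref{t:main}. There is a random function $w$, with values in a compact subset of any prescribed ball about $0$ in $\XX$, with the following property. For every real $n_0\in L^\infty(\T^d)\cap W^{1,p}(\T^d)$, almost surely the function $n=n_0+w$ satisfies either $\essinf n\le0$ or \eqref{eq:overlap}.
\end{theorem}

We take $w=\sum_jw_j$, where $w_j$ is responsible for the energies in $[\rho^2,4\rho^2]$, $\rho=2^j$. The main part of $w_j$ consists of rescaled copies of the model waveguide, which we call \emph{fibers}. They are parallel to $e_1$ or $e_2$, and their width is $1/\rho$ up to logarithms. The condition $mp<d-1$ makes them small in $W^{m,p}$.

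A fiber works only if it is adapted to the values of the medium along its axis, and $w$ must be chosen without knowing $n_0$. Since $p>1$, the restrictions of the medium to most lines lie in a compact set of continuous functions. We can therefore guess the restriction from a finite list. A correct guess puts us in the setting of Proposition~\ref{p:guide}, and among many independent guesses some will succeed (Propositions~\ref{p:suitable} and~\ref{p:conduct}).

Given $\lambda$, we then have a conducting fiber in each of the two directions. There is a quasimomentum $k_*$ at which both guided modes have energy $\lambda$. A small change of $k_*$ raises both energies, and another lowers both. If the number of eigenvalues below $\lambda$ is to stay constant, the rest of the medium must supply two further eigenvalues very near $\lambda$ (Proposition~\ref{p:count}). One such eigenvalue could not be excluded for all $\lambda$ at once, but Lemma~\ref{l:minami} excludes two (Proposition~\ref{p:scale}).

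\subsection{Proof details}

For an integer $M\ge2$, let
\[
\FF_M=\set{f\in W^{1,p}(\T^d):M^{-1}\le f\le M,\ \|\nabla f\|_p\le M}.
\]
To each $M$ we attach a model from Proposition~\ref{p:model} with $\e=M^{-2}$, together with its constants $\eta$ and $\eta_0$. We use the notation
\[
\rho=2^j,\qquad R=j^2,\qquad\varrho=j^3/\rho,\qquad r=\rho^{-N},\qquad\delta=\rho^{-3}r^{d+2},
\]
where $N=N(d)$ is an integer with $N\ge C_1+d(d+3)$. Constants may now depend on $M$ and on the fixed data $a,V,d,m,p$, but not on $j$, on $f\in\FF_M$, or on $\lambda\in[\rho^2,4\rho^2]$. We always assume that $j\ge j_0(M)$, where $j_0(M)$ is sufficiently large and strictly increasing in $M$.

We describe the fibers parallel to $e_1$; for $e_2$, exchange the first two coordinates. Write $x=(x_1,y)$. A fiber $F$ is specified by a \emph{position} $y_0\in\T^{d-1}$, a \emph{shift} $\tau\in[-2\eta_0,2\eta_0]$, and a \emph{type} $(s,\Lambda)$. Here $\Lambda\in[1,4]$, and $s$ is a smooth positive function on $\T$ with $s^2\le8M/E$. The type will come from a finite set that depends only on $M$. The \emph{cylinder} of $F$ is the set $|y-y_0|\le\varrho$.

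Let $T(x_1)$ be the upper triangular matrix with positive diagonal such that $T^\top T=a(x_1,y_0)^{-1}$. Let $L=\lceil\rho\int_0^1sT_{11}\rceil$, and let $q(x_1)$ be the multiple of $s$ with $\int_0^1qT_{11}=L$. Thus $q=\rho s\,(1+O(1/\rho))$. Define coordinates
\[
X=\Phi(x)=\Big(\int_0^{x_1}qT_{11}\Big)e_1+q(x_1)\,T(x_1)\,(0,y-y_0).
\]
Then $\Phi(x+e_1)=\Phi(x)+Le_1$, the derivatives of $\Phi/\rho$ are bounded, $|X'|$ is comparable to $\rho|y-y_0|$, and the Jacobian matrix is $\Phi'=q\,(T+O(|X'|/\rho))$. For fixed $X'$ with $|X'|\le6R$, the coordinate $X_1$ is increasing in $x_1$. Hence $\Phi$ maps a subset of the cylinder diffeomorphically onto $\set{|X'|\le6R}$.

Associate to $\psi(x)$ the function $\tilde\psi(X)$ defined by $\psi=(q^{d-2}\det T)^{1/2}\,\tilde\psi\circ\Phi$. Since $TaT^\top=I$ on the axis, a change of variables gives
\begin{equation}\label{eq:change}
\begin{split}
\int a\nabla\psi\cdot\nabla\phi\,dx&=\int\big(\nabla\tilde\psi\cdot\nabla\tilde\phi+UD\tilde\psi\cdot D\tilde\phi\big)\,dX,\\
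\int\psi\phi\,dx&=\int\varpi\,\tilde\psi\tilde\phi\,dX,
\end{split}
\end{equation}
where
\[
|U|\le\frac C\rho(1+|X'|),\qquad\varpi=\frac{q^{d-2}\det T}{\det\Phi'}=q^{-2}\big(1+O(|X'|/\rho)\big).
\]
The contribution of the fiber to the medium is the periodic function
\[
w_F=\frac{W(X)+\tau}{\Lambda\rho^2\varpi}\,\chi_*(|X'|/R),
\]
where $0\le\chi_*\le1$ is smooth, equals $1$ on $[0,5]$, and vanishes on $[6,\infty)$. We have
\begin{equation}\label{eq:sizes}
\|w_F\|_\infty\le\frac{50}M,\qquad\|w_F\|_{W^{m,p}}\le j\rho^m\varrho^{(d-1)/p}.
\end{equation}

Suppose that $n-V/\lambda=f+z+w_F$ on the cylinder, and put $\vartheta=\lambda/(\Lambda\rho^2)$. On $|X'|\le5R$, the change of variables \eqref{eq:change} turns the form of
\[
P:=-\dv a\nabla+V-\lambda n
\]
into that of $A-\vartheta\tau$, where $A$ is given by \eqref{eq:form} with
\begin{equation}\label{eq:v}
v=\lambda\varpi(f+z)-E+(\vartheta-1)W.
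\end{equation}
We extend $U$ and $v$ by zero to $|X'|>5R$. Given $K$, we say that a position and type are \emph{suitable} for $(f,\lambda)$ if $\frac12\le\vartheta\le2$ and $(U,v)$ is $\eta$-small and $K$-slow for every real periodic $z$ with $\|z\|_\infty\le\rho^{-3/2}$.

\begin{prop}\label{p:suitable}
For every $M$, there are a finite set $\TT_M$ of types and a constant $K$ with the following property. For $f\in\FF_M$ and $\lambda\in[\rho^2,4\rho^2]$, every position outside a set of measure $1/100$ has a type in $\TT_M$ that is suitable for $(f,\lambda)$.
\end{prop}

\begin{proof}
The function $Y(y)=\int_0^1|\nabla f(x_1,y)|^p\,dx_1$ has integral at most $M^p$. By the Hardy--Littlewood maximal inequality, for $y_0$ outside a set of measure $1/100$, the average of $Y$ over every ball about $y_0$ is at most $C_dM^p$. Fix such a $y_0$. Let $\Omega$ be the ball of radius $\varrho$ about $y_0$, and let $\bar f(x_1)$ be the average of $f(x_1,\cdot)$ over $\Omega$. Then
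\[
M^{-1}\le\bar f\le M\qquad\text{and}\qquad\int_0^1|\bar f'|^p\le C_dM^p.
\]
Since $p>1$, these conditions confine $\bar f$ to a compact subset of $C(\T)$. We can therefore choose a finite set $\TT_M$ which, for all such $\bar f$ and all $\lambda$, contains a type with $\frac12\le\vartheta\le2$ and
\[
\big|\vartheta\Lambda\bar f/s^2-E\big|+|\vartheta-1|\,\|W\|_\infty\le\eta/4.
\]
For this type, $|v|\le\eta/2+C|f-\bar f|$ on $|X'|\le5R$. The required bounds on $U$ follow from \eqref{eq:change}, because $L$ is comparable to $\rho$.

Let $Q$ be the part of a unit cube that lies in $|X'|\le5R$. Its preimage is contained in $I\times\Omega$ for an interval $I$ of length less than one. Poincar\'e's inequality in $y$ gives
\[
\int_Q|f-\bar f|^p\,dX\le C\rho^d\varrho^p\int_\Omega Y\le Cj^{3d}\varrho^{p-1},
\]
which tends to zero as $j\to\infty$. Since $|f-\bar f|\le M$ and $p<d$, the $L^d(Q)$ norm also tends to zero. Hence $(U,v)$ is $\eta$-small.

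It remains to bound the variation of $v$. The terms with $E$ and $W$ contribute nothing, and the term with $z$ contributes at most $CL\rho^{-3/2}$. Since $|\partial_{X_1}(\lambda\varpi f)|\le C\rho^{-1}(1+|\nabla f|)$, the remaining term contributes at most
\[
C\rho^{d-1}\int_\Omega\frac{1+Y(y)}{(1+\rho|y-y_0|)^d}\,dy.
\]
Splitting $\Omega$ into dyadic annuli and using the bound on the averages of $Y$, we see that this is at most a constant.
\end{proof}

We can now define $w$. Let $M_j$ be the largest $M$ with $j_0(M)\le j$, so that $M_j\to\infty$. At scale $j$ we use the objects attached to $M=M_j$. For each $j\ge j_1$, where $j_1$ is large, make the following choices independently and uniformly.
\begin{itemize}
\item Choose $j^3$ fibers parallel to $e_1$, with positions in $\set{\frac18<x_3<\frac38}$, and $j^3$ fibers parallel to $e_2$, with positions in $\set{\frac58<x_3<\frac78}$. Each has a type in $\TT_M$ and a shift in $[-2\eta_0,2\eta_0]$.
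\item Choose $\omega_x\in[0,1]$ for each $x$ in the grid \eqref{eq:bumps}.
\item Choose $\theta_{FF'}\in[0,\rho^{-3}]$ for each pair of these fibers with $F$ parallel to $e_1$ and $F'$ parallel to $e_2$.
\end{itemize}
List the fibers of all scales in one sequence, in order of increasing scale. A fiber is \emph{kept} if its cylinder misses the cylinders of all earlier fibers. Cylinders with different directions never meet. For each fiber, let $0\le\zeta_F\le1$ be a fixed smooth function of $|X'|/R$ that equals $1$ for $|X'|\le R$ and vanishes for $|X'|\ge2R$. Put
\[
z_j=\sum_x\omega_x\beta_x+\sum_{F,F'}\theta_{FF'}(1-\zeta_F-\zeta_{F'}),\qquad w_j=z_j+\sum_{F\text{ kept}}w_F,\qquad w=\sum_{j\ge j_1}w_j,
\]
where the sums that define $z_j$ and $w_j$ run over the objects of scale $j$.

We have $\|z_j\|_\infty\le(1+j^6)\rho^{-3}$, and the kept functions $w_F$ have disjoint supports. By \eqref{eq:sizes}, the series for $w$ therefore converges uniformly. The sum of the bumps at scale $j$ has $W^{m,p}$ norm at most $C\rho^{-3}(|\GG|r^{d-mp})^{1/p}\le C\rho^{-3}$. The functions $\zeta_F$ obey the second bound in \eqref{eq:sizes}, which decays exponentially in $j$ because $mp<d-1$. Thus the series converges in $\XX$, uniformly in the random choices. Each $w_j$ ranges over a bounded subset of $C^{m+1}$. It follows that $w$ takes values in a compact subset of $\XX$, whose elements are as small as we wish when $j_1$ is large. In particular, we may assume that all tails of the series are bounded by $1$.

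Fix $n_0$, and write $n=n_0+w$ and $f_j=n_0+\sum_{j'<j}w_{j'}$. On the cylinder of a kept fiber $F$ of scale $j$,
\[
n-V/\lambda=f_j+z+w_F,\qquad z=\sum_{j'\ge j}z_{j'}-V/\lambda,\qquad\|z\|_\infty\le\rho^{-3/2}.
\]
Take the corresponding pair $(U,v)$ from \eqref{eq:change} and \eqref{eq:v}, replace it by zero for $|X'|>R$, and call the resulting operator $A_F$. This truncation preserves smallness and slowness. We say that $F$ \emph{conducts at $\lambda$} if it is kept, it is suitable for $(f_j,\lambda)$, and $\vartheta\tau\in\Sigma(A_F)$.

\begin{prop}\label{p:conduct}
Let $\lambda\in[\rho^2,4\rho^2]$, and fix one of the two directions. The probability that $f_j\in\FF_M$ and that no fiber of scale $j$ in this direction conducts at $\lambda$ is at most $e^{-j^2}$.
\end{prop}

\begin{proof}
Condition on the earlier scales, which determine $f_j$. Reveal the positions and types at scale $j$ one at a time. If $j_1$ is large, the positions excluded by earlier cylinders have measure at most $1/100$. Each position is uniform on a set of measure $1/4$. By Proposition~\ref{p:suitable}, each fiber is thus kept and suitable with conditional probability at least $1/(2|\TT_M|)$.

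Now condition on everything except the shifts at scale $j$. This determines the operators $A_F$. By Proposition~\ref{p:guide}, the kept and suitable fibers conduct independently, each with probability at least $c>0$. The probability in question is therefore at most $(1-c/(2|\TT_M|))^{j^3}\le e^{-j^2}$.
\end{proof}

Let us say that the bands \emph{separate at $\lambda$} if $\essinf n>0$ and, for some $\ell$,
\begin{equation}\label{eq:separate}
\max B_\ell\le\lambda+\delta\qquad\text{and}\qquad\min B_{\ell+1}\ge\lambda-2\delta.
\end{equation}
The next statement is deterministic.

\begin{prop}\label{p:count}
Suppose that $f_j\in\FF_M$ and that the bands separate at $\lambda$. Let $F$ and $F'$ be fibers of scale $j$, parallel to $e_1$ and $e_2$, that conduct at $\lambda$. Let $t$ and $t'$ be their phases from Proposition~\ref{p:guide}, and put $k_*=(t,t',0,\ldots,0)$. Let $Z$ be the union of the regions $|X'|\le2R$ of the two fibers. Then there is a two-dimensional space of $k_*$-quasiperiodic functions on which
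\[
\|P\psi\|+\|\psi\|_{L^2(Z)}\le C\rho^2\delta\|\psi\|.
\]
\end{prop}

\begin{proof}
Let $\fm=1/(\rho^2\varpi)$ in the regions $|X'|\le R$ of the two fibers, and let $\fm=1$ elsewhere. Then $C^{-1}\le\fm\le C$. Let $\mu_1(k)\le\mu_2(k)\le\cdots$ be the eigenvalues of the problem $P\psi=\mu\fm\psi$ on $k$-quasiperiodic functions. By \eqref{eq:separate} and the min-max principle,
\begin{equation}\label{eq:mu}
\mu_\ell(k)\le C\delta\qquad\text{and}\qquad\mu_{\ell+1}(k)\ge-C\delta\qquad\text{for all }k.
\end{equation}

\noindent\textbf{Claim.} We have $\ell\ge2$, and the four eigenvalues $\mu_{\ell-1}(k_*),\ldots,\mu_{\ell+2}(k_*)$ lie in $[-C\rho^2\delta,C\rho^2\delta]$.

\begin{proof}[Proof of Claim]
By Proposition~\ref{p:guide}(b), $\vartheta\tau\pm\delta$ is an eigenvalue of $A_F(t_\pm)$ for some $t_\pm$ with $|t_\pm-t|\le C\rho\delta$. By Lemma~\ref{l:decay}, a normalized eigenfunction has $H^1$ norm $O(e^{-\alpha R})$ on $|X'|\ge R/2$. Since $R=j^2$, this is smaller than any fixed power of $1/\rho$. Cut the eigenfunction off smoothly inside $|X'|<R$ and return to the variable $x$. The resulting function satisfies
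\[
\|P\psi\mp\rho^2\delta\,\fm\psi\|\le\delta\|\psi\|.
\]
It is supported near the axis of $F$, so it extends to a $k$-quasiperiodic function for every $k$ with $k_1=t_\pm$. Do the same for $F'$, and put $k_\pm=(t_\pm,t'_\pm,0,\ldots,0)$.

The two functions have disjoint supports. Hence, at $k_\pm$, at least two eigenvalues are within $C\delta$ of $\pm\rho^2\delta$. By \eqref{eq:mu}, their indices are greater than $\ell$ at $k_+$ and at most $\ell$ at $k_-$. Thus $\ell\ge2$ and
\[
\mu_{\ell+2}(k_+)\le2\rho^2\delta,\qquad\mu_{\ell-1}(k_-)\ge-2\rho^2\delta.
\]
An eigenfunction with $|\mu|\le\rho^2$ has $\|\nabla\psi\|\le C\rho\|\psi\|$, so eigenvalues in this range are $C\rho$-Lipschitz in $k$. Since $|k_\pm-k_*|\le C\rho\delta$, the claim follows.
\end{proof}

Let $\psi$ be a unit vector in the span of the four eigenfunctions. Then $\|P\psi\|\le C\rho^2\delta$ and $\|\nabla\psi\|\le C\rho$. In the coordinates of $F$, on the region $|X'|<5R$, these bounds become
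\[
\|(A-\vartheta\tau)\tilde\psi\|\le C\rho\delta,\qquad\|\tilde\psi\|_{H^1}\le C\rho.
\]
Multiply $\tilde\psi$ by a cutoff that equals $1$ for $R/3\le|X'|\le3R$ and is supported in $R/4\le|X'|\le4R$. Apply Lemma~\ref{l:decay} with the nonpositive weight
\[
g=-\alpha\min\big(\dist(|X'|,[R/2,2R]),\,R/6\big).
\]
The weight equals $-\alpha R/6$ wherever the cutoff varies, so
\[
\|\tilde\psi\|_{H^1(R/2\le|X'|\le2R)}\le C\rho\delta+C\rho e^{-\alpha R/6}\le C\rho\delta.
\]
Next, let $\tilde\psi_F$ be $\tilde\psi$ times a cutoff that equals $1$ for $|X'|\le R/2$ and is supported in $|X'|<R$. The last estimate gives $\|(A_F(t)-\vartheta\tau)\tilde\psi_F\|\le C\rho\delta$. If $\tilde\psi_F$ is orthogonal to the eigenfunction of $A_F(t)$ at $\vartheta\tau$, then Proposition~\ref{p:guide}(a) gives $\|\tilde\psi_F\|\le C\rho^2\delta$. In the variable $x$, this means that $\psi$ has norm at most $C\rho\delta$ on the region $|X'|\le2R$ of $F$.

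The orthogonality is one linear condition on $\psi$. Imposing it for both $F$ and $F'$ leaves a space of dimension at least two.
\end{proof}

\begin{prop}\label{p:scale}
The probability that $f_j\in\FF_M$ and that the bands separate at some $\lambda\in[\rho^2,4\rho^2]\cap\delta\Z$ is at most $1/\rho$.
\end{prop}

\begin{proof}
Fix $\lambda$ and a pair $F,F'$, and write $\theta=\theta_{FF'}$. Let $\GG_0$ be the set of $x\in\GG$ for which the support of $\beta_x$ meets the region $|X'|\le R$ of $F$ or of $F'$. These bumps are supported in $Z$. Condition on all the random choices except $\theta$ and the $\omega_x$ of scale $j$ with $x\notin\GG_0$. The remaining variables do not affect the medium in the two regions $|X'|\le R$. The conditioning therefore determines $f_j$, whether $F$ and $F'$ conduct at $\lambda$, and, if they do, the point $k_*$. It also determines
\[
f=n-V/\lambda-\theta(1-\zeta_F-\zeta_{F'})-\sum_{x\in\GG}\omega_x\beta_x.
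\]
Assume that $f_j\in\FF_M$ and that both fibers conduct. Then $|f|\le M+2$.

Let $\omega_x^\sharp=\omega_x$ for $x\notin\GG_0$, and let $\omega_x^\sharp$, $x\in\GG_0$, be new independent uniform variables. The operator
\[
P^\sharp=-\dv a\nabla-\lambda\Big(f+\theta+\sum_{x\in\GG}\omega_x^\sharp\beta_x\Big)
\]
has the distribution considered in Lemma~\ref{l:minami}. The difference $P^\sharp-P$ is multiplication by a function that is supported in $Z$ and bounded by $1$. If the bands separate at $\lambda$, Proposition~\ref{p:count} shows that $P^\sharp$ has two eigenvalues in $[-\rho^3\delta,\rho^3\delta]$ at the quasimomentum $k_*$. Since $\rho^3\delta r^{-d}=r^2$, Lemma~\ref{l:minami} bounds the conditional probability of this by $2\rho^{C_1+3}\delta r^2$.

There are $j^6$ pairs and at most $4\rho^2/\delta$ values of $\lambda$. Together with Proposition~\ref{p:conduct}, this bounds the probability in the statement by
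\[
8j^6\rho^{C_1+5}r^2+8\rho^2\delta^{-1}e^{-j^2}\le1/\rho.\qedhere
\]
\end{proof}

\begin{remark}
The hypothesis $d\ge3$ enters twice. It allows fibers in different directions to avoid each other. It also leaves room between the condition $p>1$, under which the medium is regular along most lines, and the condition $mp<d-1$, under which a thin fiber is a small perturbation.
\end{remark}

It remains to combine the scales.

\begin{proof}[Proof of Theorems~\ref{t:random} and~\ref{t:main}]
By the Borel--Cantelli lemma, almost surely the event in Proposition~\ref{p:scale} occurs for only finitely many $j$. Suppose that $\essinf n>0$. The functions $f_j$ converge to $n$ uniformly and in $W^{1,p}$, and $M_j\to\infty$, so $f_j\in\FF_{M_j}$ for all large $j$. Thus, for large $j$, the bands do not separate at any point of $[\rho^2,4\rho^2]\cap\delta\Z$.

Let $\ell$ be large. Choose $j$ with $\max B_\ell\in[\rho^2,4\rho^2]$, and choose a point $\lambda$ of this set within $\delta$ of $\max B_\ell$. Since \eqref{eq:separate} fails, $\min B_{\ell+1}<\max B_\ell-\delta$. Define $\nu=\nu(d)$ by $\delta=\rho^{-2\nu}$. Then \eqref{eq:overlap} holds, and Theorem~\ref{t:random} is proved.

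The set of positive $n\in\XX$ for which \eqref{eq:overlap} fails is Borel, by the continuity of the band edges. Theorem~\ref{t:random} shows that the law of $w$ vanishes on every translate of this set, so the set is shy. This is part (2) of Theorem~\ref{t:main}. Part (1) follows, because the bands are intervals that tend to infinity.
\end{proof}

\end{document}
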